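\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\kk}{\kappa^\kappa}
\newcommand{\dlk}{2^{{<}\kappa}}
\newcommand{\Mk}{\mathcal{M}_\kappa}
\newcommand{\bk}{\mathfrak{b}_\kappa}
\newcommand{\dk}{\mathfrak{d}_\kappa}
\newcommand{\rk}{\mathfrak{r}_\kappa}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\cc}{{^\frown}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
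\DeclareMathOperator{\dom}{dom}

\title{Unbounded and Cohen Reals in the Generalized Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $0^\sharp$ does not exist and $\kappa$ is strongly inaccessible but not Mahlo, then $\non(\Mk)=\bk$ and $\cov(\Mk)=\dk$, and every ${<}\kappa$-distributive forcing adding an unbounded $\kappa$-real adds a Cohen $\kappa$-real. Hence $\cov(\Mk)<\dk$ can hold at a strongly inaccessible $\kappa$ only if $\kappa$ is Mahlo in $L$. This gives a negative answer to a problem of Shelah. We also show that every ${<}\kappa$-distributive forcing adding a dominating $\kappa$-real adds a Cohen $\kappa$-real whenever $\kappa=\kappa^{<\kappa}$ is a successor cardinal, and for all regular uncountable $\kappa$ if $V=L$. In all these cases, this answers a question of Khomskii, Koelbing, Laguzzi and Wohofsky.
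\end{abstract}

\section{Introduction}

On the classical Baire space, one can add a fast-growing function without adding a Cohen real. Miller forcing adds an unbounded real in this way, and Laver forcing adds a dominating one. Their iterations give the standard models of $\cov(\mathcal M)<\mathfrak d$ and $\cov(\mathcal M)<\mathfrak b$, while the random model satisfies $\mathfrak b<\non(\mathcal M)$.

\bigskip
It has proved very hard to repeat any of this on $\kk$ when $\kappa=\kappa^{<\kappa}$ is uncountable. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} asked for a forcing that adds dominating $\kappa$-reals and no Cohen $\kappa$-reals. Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW} ruled out all generalizations of Laver forcing by limit-closed trees. They also ruled out every ${<}\kappa$-distributive forcing with limit-closed trees whose dominating $\kappa$-real is a ground model continuous image of the generic. They posed the general case as a problem.

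\begin{Question}[{\cite[Question 5.1]{KKLW}}]\label{main}
Assume $\kappa^{<\kappa}=\kappa$. If a ${<}\kappa$-distributive, or even ${<}\kappa$-closed, forcing adds a dominating $\kappa$-real, must it add a Cohen $\kappa$-real?
\end{Question}

As for the cardinal characteristics, Shelah \cite{Sh945} forced $\cov(\Mk)<\dk$ for a supercompact $\kappa$, and asked whether ``supercompact'' can be replaced by ``strongly inaccessible'' \cite[Problem 0.4]{Sh945}. An unpublished model of Shelah for $\cov(\Mk)<\bk$ is reported in \cite{KKLW}. Van der Vlugt's survey \cite{Vlugt} explains why the classical techniques fail to produce such \emph{horizontal} separations in the higher Cicho\'n diagram. We know of no earlier proof that they need more than the inaccessible cardinal itself.

\bigskip
We show that they do. Suppose that $0^\sharp$ does not exist and that $\kappa$ is strongly inaccessible but not Mahlo. Our central result (Theorem \ref{MT3}) is that
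$$\add(\Mk)=\non(\Mk)=\bk\qquad\text{and}\qquad\cov(\Mk)=\cof(\Mk)=\dk,$$
and that Question \ref{main} has a positive answer, even with ``unbounded'' in place of ``dominating''. So a horizontal separation at a strongly inaccessible cardinal requires a Mahlo cardinal in $L$, and at the first inaccessible it requires $0^\sharp$. In particular, the answer to Shelah's problem is negative.

We also answer Question \ref{main} positively in ZFC for all successor cardinals (Theorem \ref{MT1}), and in $L$ for all regular uncountable cardinals (Theorem \ref{MT2}). Nothing is assumed about the shape of the forcing conditions or of the name for the dominating $\kappa$-real. We do not claim that the Mahlo bound is optimal. Mahlo cardinals are treated only under additional hypotheses, and weakly inaccessible cardinals that are not strong limits are not treated at all.

\bigskip
Theorems \ref{MT1} and \ref{MT2} have short proofs, given in Section \ref{secdom}. In Section \ref{secarray} we show that a weak guessing principle on a nonreflecting stationary set turns unbounded $\kappa$-reals into Cohen $\kappa$-reals. In Section \ref{secfine} we derive this principle from the covering lemma. If it failed, the supremum of $\omega_1$ successive counterexamples would describe the Skolem hulls of certain levels of $L$. By condensation, two members of the global square sequence of equal order type would then have to cohere, which is impossible.

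The fact that such a hull is determined by its trace on a successor cardinal underlies the failure of mutual stationarity in $L$ due to Foreman and Magidor \cite{FM}, and the tree-like scales of Adolf and Ben-Neria \cite{AB}. Covering was used by Jensen and Zeman \cite{Zeman} to obtain $\diamondsuit_\kappa$ in the complementary case where $\kappa$ is Mahlo. We neither assume nor derive $\diamondsuit_\kappa$ in Theorem \ref{MT3}.

\section{Preliminaries and definitions}

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. \emph{Inaccessible} means strongly inaccessible. We give $2^\kappa$ the bounded topology, with basic open sets $[\sigma]$ for $\sigma\in\dlk$, and write $\Mk$ for the ideal of unions of $\kappa$ nowhere dense sets. For $f,g\in\kk$, $f\le^*g$ means that $f(\alpha)\le g(\alpha)$ for all sufficiently large $\alpha$. The least sizes of an unbounded and of a dominating family in this order are $\bk$ and $\dk$. The set of limit points of $E\subseteq\kappa$ is $\acc(E)$, and $\Cof_\omega(\kappa)=\{\gamma<\kappa:\cf(\gamma)=\omega\}$.

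A ${<}\kappa$-distributive forcing adds no new sequences of length ${<}\kappa$ of ground model elements. In particular, it preserves $\dlk$ and all cofinalities up to $\kappa$.

\begin{Def}
Let $V[G]$ be a ${<}\kappa$-distributive extension. A function $f\in\kk\cap V[G]$ is \emph{dominating} if $g\le^*f$ for all $g\in\kk\cap V$, and \emph{unbounded} if $f\le^*g$ for no such $g$. A function $x\in2^\kappa$ \emph{meets} $D\subseteq\dlk$ if some initial segment of $x$ lies in $D$. It is a \emph{Cohen $\kappa$-real} if it meets every open dense $D\subseteq\dlk$ in $V$.
\end{Def}

The reaping number $\rk$ is the least size of a family $\mathcal R\subseteq[\kappa]^\kappa$ for which no single set $A$ satisfies $|I\cap A|=|I\setminus A|=\kappa$ for all $I\in\mathcal R$.

\begin{Fact}\label{known}\
\begin{enumerate}
\item $\bk\le\non(\Mk)$ and $\cov(\Mk)\le\dk$. Moreover $\add(\Mk)=\min\{\bk,\cov(\Mk)\}$ and $\cof(\Mk)=\max\{\dk,\non(\Mk)\}$ \textup{(\cite{BBFM,Brendle})}.
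\item If $\kappa>\beth_\omega$, then $\dk\le\rk$ \textup{(Raghavan and Shelah \cite{RS})}.
\end{enumerate}
\end{Fact}

For inaccessible $\kappa$ we use the combinatorial description of meager sets from \cite{BHZ}.

\begin{Def}
A \emph{pattern} is a pair $P=(z,E)$ where $z\in2^\kappa$ and $E\subseteq\kappa$ is club. A function $x$ \emph{matches $P$ between $\alpha$ and $\delta$} if there are $e<e'$ in $E\cap[\alpha,\delta]$ with $x\till[e,e')=z\till[e,e')$. It matches $P$ \emph{cofinally} if for every $\alpha<\kappa$ this happens for some $\delta<\kappa$.
\end{Def}

\begin{Lem}\label{pattern}
Let $\kappa$ be inaccessible and let $D_\xi\subseteq\dlk$ be open dense for $\xi<\kappa$. There is a pattern $P$ such that every $x\in2^\kappa$ matching $P$ cofinally meets every $D_\xi$. The pattern keeps this property in ${<}\kappa$-distributive extensions.
\end{Lem}

\begin{proof}
Build $z$ and $E$ recursively, starting with $0\in E$. Given $e\in E$, run through the fewer than $\kappa$ sequences $\sigma\in2^e$ to find a nonempty $w$ with $\sigma\cc w\in\bigcap_{\xi\le e}D_\xi$ for all of them. Continue $z\till e$ by $w$, and let the resulting length be the next point of $E$. If $x$ agrees with $z$ from $e$ up to this next point, then $x$ meets $D_\xi$ for all $\xi\le e$.
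\end{proof}

\section{Dominating $\kappa$-reals}\label{secdom}

At $\kappa=\mu^+$, bounding a value leaves only $\mu$ possibilities for it. This observation is behind the results of Hyttinen \cite{Hyt} and Matet and Shelah \cite{MS} on eventually different functions. To get a Cohen $\kappa$-real from it, we build $\mu$ candidates at once and show that one of them works, in the style of Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$.

\begin{Thm}[Main Theorem 1]\label{MT1}
Let $\kappa=\kappa^{<\kappa}$ be a successor cardinal. Every ${<}\kappa$-distributive forcing adding a dominating $\kappa$-real adds a Cohen $\kappa$-real.
\end{Thm}

\begin{proof}
Let $\kappa=\mu^+$ and let $Q$ be the set of $\mu$-sequences of elements of $\dlk$. In $V$, fix a bijection $q\mapsto\code q$ from $Q$ onto $\kappa$. Let $d\in V[G]$ be dominating. For $q\in Q$, enumerate $\{r\in Q:\code r\le d(\code q)\}$ as $\{r^q_j:j<\mu\}$, allowing repetitions.

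In $V[G]$, define $q_\alpha\in Q$ for $\alpha<\kappa$. Start with empty sequences, take coordinatewise unions at limits, and put
$$q_{\alpha+1}(j):=q_\alpha(j)\cc r^{q_\alpha}_j(j)\cc\langle0\rangle\qquad(j<\mu).$$
By distributivity each $q_\alpha$ is in $V$, and the $q_\alpha$ are pairwise distinct. Let $x_j:=\bigcup_{\alpha<\kappa}q_\alpha(j)$.

Suppose that no $x_j$ is Cohen, and choose open dense sets $D_j\in V$ such that $x_j$ does not meet $D_j$. By distributivity, $\langle D_j:j<\mu\rangle\in V$. So there is $H:Q\to Q$ in $V$ with $q(j)\cc H(q)(j)\in D_j$ for all $q$ and $j$. As $d$ is dominating, $\code{H(q)}\le d(\code q)$ for all but fewer than $\kappa$ many $q$. Hence $H(q_\alpha)=r^{q_\alpha}_j$ for some $\alpha$ and $j$. But then $q_{\alpha+1}(j)\in D_j$, a contradiction.
\end{proof}

For inaccessible $\kappa$ we use a familiar guessing principle.

\begin{Def}
$\diamondsuit^*(\Cof_\omega(\kappa))$ says that there are sets $\A_\gamma\subseteq2^\gamma$ of size at most $|\gamma|$, for $\gamma\in\Cof_\omega(\kappa)$, such that for every $z\in2^\kappa$ there is a club $E$ with $z\till\gamma\in\A_\gamma$ for all $\gamma\in E\cap\Cof_\omega(\kappa)$.
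\end{Def}

\begin{Lem}\label{star}
If $\kappa$ is inaccessible and $\diamondsuit^*(\Cof_\omega(\kappa))$ holds, then every ${<}\kappa$-distributive forcing adding a dominating $\kappa$-real adds a Cohen $\kappa$-real.
\end{Lem}

\begin{proof}
We may assume that each $\A_\gamma$ is nonempty. Let $d\in V[G]$ be dominating, and let $\langle c_i:i<\kappa\rangle$ enumerate the club $C$ consisting of $0$ and the infinite cardinals closed under $d$. Every club of $V$ contains a final segment of $C$.

Let $\langle\gamma_\eta:\eta<\kappa\rangle$ enumerate the fixed points of $i\mapsto c_i$. Each $\gamma_{\eta+1}$ is a cardinal of cofinality $\omega$, so we can list $\A_{\gamma_{\eta+1}}$ as $\{a_i:\gamma_\eta\le i<\gamma_{\eta+1}\}$. Define $x\in2^\kappa$ by
$$x\till[c_i,c_{i+1}):=a_i\till[c_i,c_{i+1}).$$
Let $(z,E)\in V$ be a pattern. For all large $\eta$ we have $C\setminus\gamma_\eta\subseteq E$ and $z\till\gamma_{\eta+1}\in\A_{\gamma_{\eta+1}}$. Thus $x$ matches $(z,E)$ cofinally. By Lemma \ref{pattern}, $x$ is Cohen.
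\end{proof}

\begin{Thm}[Main Theorem 2]\label{MT2}
Assume $V=L$. For every regular uncountable $\kappa$, every ${<}\kappa$-distributive forcing adding a dominating $\kappa$-real adds a Cohen $\kappa$-real.
\end{Thm}

\begin{proof}
By GCH and Theorem \ref{MT1} we may assume that $\kappa$ is inaccessible. We recall the standard proof of $\diamondsuit^*(\Cof_\omega(\kappa))$, so that Lemma \ref{star} applies. For $\gamma\in\Cof_\omega(\kappa)$, let $\beta(\gamma)<\gamma^+$ be least such that $L_{\beta(\gamma)}$ contains a cofinal map $\omega\to\gamma$, and put $\A_\gamma:=2^\gamma\cap L_{\beta(\gamma)}$. Given $z\in2^\kappa$, club many $\gamma$ have the form $N\cap\kappa$ with $z\in N\prec L_{\kappa^+}$. The collapse $L_\nu$ of such an $N$ contains $z\till\gamma$ and thinks that $\gamma$ is regular and uncountable. If $\cf(\gamma)=\omega$, it follows that $\nu<\beta(\gamma)$, and so $z\till\gamma\in\A_\gamma$.
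\end{proof}

\section{Luzin arrays}\label{secarray}

In this section $\kappa$ is inaccessible. Lemma \ref{star} says nothing about cardinal characteristics, since $\diamondsuit^*$ is destroyed by adding many Cohen $\kappa$-reals. We now isolate a more robust principle, which moreover needs only an unbounded $\kappa$-real.

\begin{Def}\label{array}
A \emph{Luzin array} is a family $\langle s^n_\beta:n<\omega,\ \beta<\kappa\rangle$ with $s^n_\beta\in2^\beta$ and the following property. For every pattern $P$ and every $\alpha<\kappa$ there is $\delta<\kappa$ such that, for every $\beta\in[\delta,\kappa)$, some $s^n_\beta$ matches $P$ between $\alpha$ and $\delta$.
\end{Def}

\begin{Lem}\label{use}
Suppose that there is a Luzin array. Then:
\begin{enumerate}
\item every ${<}\kappa$-distributive forcing adding an unbounded $\kappa$-real adds a Cohen $\kappa$-real;
\item $\non(\Mk)=\bk$ and $\cov(\Mk)=\dk$.
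\end{enumerate}
\end{Lem}

\begin{proof}
For a pattern $P$, let $F_P(\alpha)$ be the least $\delta$ as in Definition \ref{array}. The function $F_P$ is non-decreasing. Given $f\in\kk$, let $\langle c_i:i<\kappa\rangle$ enumerate the club of ordinals closed under $f$, with $c_0=0$. For $n<\omega$ define $x^n_f\in2^\kappa$ by
$$x^n_f\till[c_i,c_{i+1}):=s^n_{c_{i+1}}\till[c_i,c_{i+1}).$$

\medskip\noindent\textbf{Claim.} If $f\not\le^*F_P$, then there is $n$ such that $x^n_f$ matches $P$ between $c_i$ and $c_{i+1}$ for $\kappa$ many $i$.

\begin{proof}
If $c_i\le\alpha<c_{i+1}$ and $F_P(\alpha)<f(\alpha)$, then $F_P(c_i)<c_{i+1}$. So some $x^n_f$ matches $P$ between $c_i$ and $c_{i+1}$. This happens for $\kappa$ many $i$, and $\kappa$ many of them share the same $n$.
\end{proof}

The Claim also holds, with the same proof, for $P\in V$ and $f$ in a ${<}\kappa$-distributive extension $V[G]$. Let $f\in V[G]$ be unbounded, and suppose that for each $n$ there is an open dense $D_n\in V$ which $x^n_f$ does not meet. The sequence $\langle D_n:n<\omega\rangle$ is in $V$, so Lemma \ref{pattern} gives a single pattern $P\in V$ for it. Some $x^n_f$ matches $P$ cofinally and hence meets $D_n$, a contradiction. This proves (1).

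If $B\subseteq\kk$ is an unbounded family, then $\{x^n_f:f\in B,\ n<\omega\}$ is non-meager by the Claim and Lemma \ref{pattern}. Hence $\non(\Mk)\le\bk$.

Finally, let $\mathcal P$ be a set of fewer than $\dk$ patterns. We need one $x$ matching all of them cofinally. Choose $f$ with $f\not\le^*F_P$ for all $P\in\mathcal P$. For each $P$, the Claim gives $n(P)<\omega$ and a set $I_P\in[\kappa]^\kappa$ of indices. By Fact \ref{known}, $|\mathcal P|<\rk$. Splitting all the sets $I_P$ simultaneously, then splitting the remainders, and so on $\omega$ times, we obtain $\ell:\kappa\to\omega$ which takes every value $\kappa$ many times on every $I_P$. Let $x$ agree with $x^{\ell(i)}_f$ on $[c_i,c_{i+1})$. Then $x$ matches $P$ between $c_i$ and $c_{i+1}$ whenever $i\in I_P$ and $\ell(i)=n(P)$. Hence $\dk\le\cov(\Mk)$. The converse inequalities are in Fact \ref{known}.
\end{proof}

A set $S\subseteq\kappa$ of nonzero limit ordinals is \emph{nonreflecting} if every limit $\beta<\kappa$ has a club subset disjoint from $S$. We will build Luzin arrays from the following weakening of $\diamondsuit(S)$.

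\begin{Def}
A stationary set $S\subseteq\kappa$ is a \emph{guessing set} if there are sets $\A^\delta_\gamma\subseteq2^\gamma$ of size at most $|\gamma|$, for $\gamma<\delta$ in $S$, with the following property. For every $z\in2^\kappa$ and every club $E$ there is $\delta\in S$ such that $z\till\gamma\in\A^\delta_\gamma$ for cofinally many $\gamma\in S\cap E\cap\delta$.
\end{Def}

The next lemma is a form of a basic observation about walks on ordinals \cite{Tod}.

\begin{Lem}\label{tails}
Let $S$ be nonreflecting and $\beta<\kappa$. There are $k_\beta(\alpha)<\omega$ and $b_\beta(\alpha)<\alpha$, for $\alpha\in S\cap(\beta+1)$, such that for each $n$ the intervals $[b_\beta(\alpha),\alpha)$ with $k_\beta(\alpha)=n$ are pairwise disjoint.
\end{Lem}

\begin{proof}
We use induction on $\beta$. Only the limit case needs an argument. Take a club $C\subseteq\beta$ disjoint from $S$ with $0\in C$. Each $\alpha\in S\cap\beta$ lies strictly between two consecutive points $c<c'$ of $C$. Put $k_\beta(\alpha):=k_{c'}(\alpha)+1$ and $b_\beta(\alpha):=\max\{c,b_{c'}(\alpha)\}$. If $\beta\in S$, put $k_\beta(\beta):=b_\beta(\beta):=0$.
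\end{proof}

\begin{Lem}\label{build}
If there is a nonreflecting guessing set, then there is a Luzin array.
\end{Lem}

\begin{proof}
Let $S$ be such a set. We may assume that each $\A^\delta_\gamma$ is nonempty and list it as $\{a^\delta_{\gamma,\xi}:\xi<\gamma\}$. Partition $S$ into stationary sets $S_\xi$ for $\xi<\kappa$, and write $\xi(\alpha)=\xi$ when $\alpha\in S_\xi$.

We index the array by triples $(k,l,m)\in\omega^3$. For $\tau<\beta$ and $n<\omega$, Lemma \ref{tails} shows that there is at most one $\alpha\in S\cap(\beta+1)$ with $k_\beta(\alpha)=n$ and $\tau\in[b_\beta(\alpha),\alpha)$. Let $\delta$, $\gamma$ and $\alpha$ be these ordinals for $n=k$, $l$ and $m$, respectively. If all three exist and $\xi(\alpha)<\gamma<\delta$, put
$$s^{klm}_\beta(\tau):=a^\delta_{\gamma,\xi(\alpha)}(\tau).$$
Otherwise put $s^{klm}_\beta(\tau):=0$.

Let a pattern $(z,E)$ and $\alpha_0<\kappa$ be given. Let $E'$ be the club of all $\gamma>\alpha_0$ such that $S_\xi\cap\acc(E)$ is cofinal in $\gamma$ for every $\xi<\gamma$. Choose $\delta\in S$ such that $z\till\gamma\in\A^\delta_\gamma$ for cofinally many $\gamma\in S\cap E'\cap\delta$. We show that $\delta$ is as required.

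Let $\beta\ge\delta$. Pick one of these $\gamma$ above $b_\beta(\delta)$, and $\xi<\gamma$ with $z\till\gamma=a^\delta_{\gamma,\xi}$. Then pick $\alpha\in S_\xi\cap\acc(E)\cap\gamma$ above $\alpha_0$, $b_\beta(\delta)$ and $b_\beta(\gamma)$. Put $(k,l,m):=(k_\beta(\delta),k_\beta(\gamma),k_\beta(\alpha))$. For all sufficiently large $\tau<\alpha$, the three ordinals used to define $s^{klm}_\beta(\tau)$ are exactly $\delta,\gamma,\alpha$, and so $s^{klm}_\beta(\tau)=z(\tau)$. Since $\alpha\in\acc(E)$, the sequence $s^{klm}_\beta$ matches $(z,E)$ between $\alpha_0$ and $\delta$.
\end{proof}

\begin{Cor}\label{diamond}
If $\diamondsuit(S)$ holds for some nonreflecting stationary $S\subseteq\kappa$, then both conclusions of Lemma \ref{use} hold.
\end{Cor}

\begin{proof}
Let $\A^\delta_\gamma$ consist of the $\gamma$-th term of a $\diamondsuit(S)$-sequence. For given $z$ and $E$, the correct guesses in $S\cap E$ are unbounded in $\kappa$, so they have a limit point $\delta\in S$. Thus $S$ is a guessing set.
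\end{proof}

For the cardinal characteristics, a Souslin tree is enough. It is used here much as in the construction of onto colorings by Inamdar and Rinot \cite{IR}.

\begin{Lem}\label{souslin}
If there is a $\kappa$-Souslin tree, then $\non(\Mk)=\bk$ and $\cov(\Mk)=\dk$.
\end{Lem}

\begin{proof}
Let $T$ be a $\kappa$-Souslin tree with a single root in which every node has extensions on all higher levels. For $\lambda<\kappa$, every node has at least $\lambda$ extensions on all sufficiently high levels, since otherwise Kurepa's lemma on narrow trees would give a cofinal branch.

Let $f\in\kk$ and let $\langle c_i:i<\kappa\rangle$ enumerate its closure points. Recursively choose a continuous increasing sequence of levels $\eta_i$ and a monotone map $e$ sending $T_{\eta_i}$ into $2^{c_i}$, so that for $t\in T_{\eta_i}$ every extension of $e(t)$ in $2^{c_{i+1}}$ is $e(t')$ for some $t'\in T_{\eta_{i+1}}$ above $t$. Pick $t_i\in T_{\eta_i}$, and let $s_\beta:=e(t_i)\till\beta$ for the least $i$ with $c_i\ge\beta$.

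For $P=(z,E)$, let $G_P(\alpha)$ be the second point of $E$ above $\alpha$. Suppose $f\not\le^*G_P$. Then $\kappa$ many of the intervals $[c_i,c_{i+1})$ contain two points of $E$. So for each $\alpha$, the nodes $t$ for which $e(t)$ matches $P$ above $\alpha$ are open dense in $\bigcup_iT_{\eta_i}$. As $T$ is Souslin, they include a whole level $T_{\eta_j}$. Hence $s_\beta$ matches $P$ between $\alpha$ and $c_j$ for all $\beta\ge c_j$. Put $F_{P,f}(\alpha):=c_j$ for the least such $j$.

The Claim in Lemma \ref{use}, now with a single $n$, associates with each $f'\in\kk$ a function $x_{f,f'}$ which matches $P$ cofinally whenever $f\not\le^*G_P$ and $f'\not\le^*F_{P,f}$. Given fewer than $\dk$ patterns, choose first $f$ and then $f'$ suitable for all of them. This shows $\dk\le\cov(\Mk)$. If $B$ is unbounded, then $\{x_{f,f'}:f,f'\in B\}$ is non-meager, so $\non(\Mk)\le\bk$.
\end{proof}

\section{Non-Mahlo cardinals}\label{secfine}

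Until the end of the proof of Theorem \ref{MT3}, we assume that
$$0^\sharp\text{ does not exist and }\kappa\text{ is inaccessible but not Mahlo.}$$
Our aim is to find a nonreflecting guessing set. We start from two theorems of Jensen.

\begin{Fact}\label{jensen}\
\begin{enumerate}
\item \textup{(Covering \cite{DJ}.)} Every set $X\subseteq L$ is contained in some $Y\in L$ with $|Y|\le|X|+\aleph_1$. Consequently, a singular cardinal $\gamma$ is singular in $L$ and satisfies $(\gamma^+)^L=\gamma^+$. If it is a strong limit, then $2^\gamma=\gamma^+$.
\item \textup{(Global square \cite{Jensen,Devlin}.)} In $L$ there is a sequence $\langle C_\gamma\rangle$, indexed by the limit ordinals $\gamma<\kappa$ that are singular in $L$, such that $C_\gamma$ is club in $\gamma$ and $\otp(C_\gamma)<\gamma$, and every limit point $\alpha<\gamma$ of $C_\gamma$ is singular in $L$ and satisfies $C_\alpha=C_\gamma\cap\alpha$.
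\end{enumerate}
\end{Fact}

Fix a club $K\subseteq\kappa$ of singular strong limit cardinals. By Fodor's lemma, there is an ordinal $\varepsilon$ such that
$$S:=\{\gamma\in K:\cf(\gamma)=\omega_2\text{ and }\otp(C_\gamma)=\varepsilon\}$$
is stationary. This set is nonreflecting. Indeed, let $\beta<\kappa$ have uncountable cofinality. If $\beta\notin K$, then $S\cap\beta$ is bounded in $\beta$. If $\beta\in K$, the sets $C_\alpha$ for limit points $\alpha$ of $C_\beta$ have distinct order types, so at most one of these points is in $S$.

Let $\F_\beta$ be the set of all $f\in L$ with domain $\beta$ such that $f(\alpha)<(\alpha^+)^L$ for all $\alpha<\beta$. Here $(\alpha^+)^L$ is the least infinite cardinal of $L$ above $\alpha$, which for $\alpha\in S$ is the true $\alpha^+$. For $\gamma\in S$, the members of $\F_\gamma$ are subsets of $\gamma\times\gamma$, and so $\F_\gamma\subseteq J_{\gamma^+}$.

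\begin{Lem}\label{bound}
For every $z\in\prod_{\alpha\in S}\alpha^+$ and $\beta<\kappa$ there is $f\in\F_\beta$ with $z(\alpha)\le f(\alpha)$ for all $\alpha\in S\cap\beta$.
\end{Lem}

\begin{proof}
We use induction on $\beta$. Successor steps add one value, and at limits where $S\cap\beta$ is bounded we extend an earlier function by zeros. In the remaining case $\beta\in K$, so $\beta$ is a singular cardinal. Take $\langle\beta_j:j<\cf(\beta)\rangle$ cofinal in $\beta$ and suitable functions $f_j\in\F_{\beta_j}$. By covering, there is $Y\in L$ containing all the $f_j$ such that $\mu:=|Y|^L<\beta$. We may assume that $Y\subseteq\bigcup_{\beta'<\beta}\F_{\beta'}$. Define $f\till\mu$ by the induction hypothesis, and for $\mu\le\alpha<\beta$ put
$$f(\alpha):=\sup\{f'(\alpha):f'\in Y,\ \alpha\in\dom(f')\}.$$
Then $f\in L$. Also $f(\alpha)<(\alpha^+)^L$, because in $L$ this is a supremum of at most $\mu\le\alpha$ ordinals below a regular cardinal greater than $\alpha$.
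\end{proof}

We next recall what we need from fine structure; see \cite[\S\S2--4]{Jensen} or \cite[Chapter VI]{Devlin}. A \emph{reduct} is a structure $M=\langle J_{\rho^n_\beta},\in,A^n_\beta\rangle$, where $\rho^n_\beta$ is the $\Sigma_n$-projectum of $\beta$ and $A^n_\beta$ is the standard code, with $\rho^0_\beta=\beta$ and $A^0_\beta=\varnothing$. Reducts are amenable, and have uniformly $\Sigma_1$-definable $\Sigma_1$-Skolem functions $h_M$. We write $H^M(X):=h_M[\omega\times X^{<\omega}]$ for the $\Sigma_1$-hull of $X$ in $M$. The canonical well-order $<_J$ of $L$ is also uniformly $\Sigma_1$.

\begin{Def}
Let $\alpha$ be an uncountable cardinal of $L$. An \emph{$\alpha$-structure} is a reduct $M$ with $\alpha\in M$ and $M=H^M(\alpha\cup\{q\})$ for some $q\in M$. We write $\nu(M)$ for $(\alpha^+)^M$, which is understood as the ordinal height of $M$ if $\alpha$ is the largest cardinal of $M$.
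\end{Def}

\begin{Fact}\label{fine}
Let $\alpha$ be an uncountable cardinal of $L$.
\begin{enumerate}
\item The transitive collapse of a $\Sigma_1$-elementary substructure of a reduct is a reduct.
\item An $\alpha$-structure $M$ is determined by $\alpha$ and $\nu(M)$.
\item Suppose $\alpha<\nu<(\alpha^+)^L$ and $J_\nu\prec J_{(\alpha^+)^L}$. Then there is an $\alpha$-structure $M$ with $\nu(M)=\nu$. Moreover $J_\nu\subseteq M$, every subset of $\alpha\times\alpha$ in $M$ belongs to $J_\nu$, and no function in $M$ maps $\alpha$ cofinally into $\nu$.
\end{enumerate}
\end{Fact}

Item (1) is the downward extension of embeddings lemma. In (2) and (3), $M$ is the usual collapsing structure of $\nu=\nu(M)$. That is, $M$ is the $n$-th reduct of $J_\beta$, where $\beta$ is least such that a surjection from $\alpha$ onto $\nu$ is definable over $J_\beta$, and $n$ is given by $\rho^{n+1}_\beta\le\alpha<\rho^n_\beta$. The last assertions of (3) follow from acceptability.

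\bigskip
Let $\gamma\in S$ and let $M$ be a $\gamma$-structure. Let $p_M$ be the $<_J$-least $p$ with $M=H^M(\gamma\cup\{p\})$. For $\alpha\in S\cap\gamma$ define
$$H^M_\alpha:=H^M\bigl((\alpha+1)\cup\{p_M\}\bigr)\qquad\text{and}\qquad g_M(\alpha):=H^M_\alpha\cap\alpha^+.$$
If $\alpha<\xi\in g_M(\alpha)$, then $J_\gamma$ contains a surjection from $\alpha$ onto $\xi$. By $\Sigma_1$-elementarity so does $H^M_\alpha$, and hence $\xi\subseteq H^M_\alpha$. Thus $g_M(\alpha)$ is a limit ordinal below $\alpha^+$. The first of the next two lemmas says that this one ordinal determines the whole hull up to isomorphism.

\begin{Lem}\label{rigid}
Let $\pi:\bar M\to M$ be the inverse of the transitive collapse of $H^M_\alpha$, and let $\pi(\bar p)=p_M$. Then the pair $(\bar M,\bar p)$ depends only on $\alpha$ and $g_M(\alpha)$.
\end{Lem}

\begin{proof}
The map $\pi$ is $\Sigma_1$-elementary and is the identity on $g_M(\alpha)$. By Fact \ref{fine}(1), $\bar M$ is a reduct. It equals $H^{\bar M}(\alpha\cup\{\langle\alpha,\bar p\rangle\})$, so it is an $\alpha$-structure. Every ordinal below $g_M(\alpha)$ has size at most $\alpha$ in $\bar M$. No other ordinal of $\bar M$ does, since $\pi$ sends it to an ordinal ${\ge}\alpha^+$. So $\nu(\bar M)=g_M(\alpha)$, and Fact \ref{fine}(2) determines $\bar M$.

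We claim that $\bar p$ is the $<_J$-least $q$ with $\bar M=H^{\bar M}((\alpha+1)\cup\{q\})$. Suppose that some $q<_J\bar p$ has this property. Then $\bar p\in H^{\bar M}((\alpha+1)\cup\{q\})$, so $p_M\in H^M(\gamma\cup\{\pi(q)\})$. Therefore $M=H^M(\gamma\cup\{\pi(q)\})$ with $\pi(q)<_Jp_M$, contrary to the choice of $p_M$.
\end{proof}

\begin{Lem}\label{eub}
Let $\gamma\in S$ and $\gamma<\nu<\gamma^+$, with $J_\nu\prec J_{\gamma^+}$ and $\cf(\nu)=\omega_1$. Let $M$ be the $\gamma$-structure with $\nu(M)=\nu$.
\begin{enumerate}
\item If $f\in\F_\gamma\cap J_\nu$, then $f(\alpha)<g_M(\alpha)$ for all sufficiently large $\alpha\in S\cap\gamma$.
\item There are $f_i\in\F_\gamma\cap J_\nu$, for $i<\omega_1$, such that $g_M(\alpha)=\sup_{i<\omega_1}f_i(\alpha)$ for all $\alpha\in S\cap\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) As $f\in M=H^M(\gamma\cup\{p_M\})$, we have $f\in H^M_\alpha$ for all large $\alpha\in S\cap\gamma$. For these $\alpha$, $f(\alpha)\in H^M_\alpha\cap\alpha^+=g_M(\alpha)$.

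(2) Let $\theta$ be the ordinal height of $M$. For $\eta<\theta$, let $h^\eta$ be the part of $h_M$ whose arguments, values and $\Sigma_1$-witnesses lie in the $\eta$-th level of Jensen's auxiliary hierarchy. By amenability $h^\eta\in M$, and $h_M$ is the increasing union of the $h^\eta$. Write $H^\eta(X):=h^\eta[\omega\times X^{<\omega}]$.

By Fact \ref{fine}(3), each ordinal $\sup(H^\eta(\gamma\cup\{p_M\})\cap\nu)$ is less than $\nu$. These ordinals are non-decreasing in $\eta$ and cofinal in $\nu$. Hence $\cf(\theta)=\omega_1$. Take $\langle\eta_i:i<\omega_1\rangle$ cofinal in $\theta$. For infinite $\alpha<\gamma$ put
$$f_i(\alpha):=\sup\Bigl(H^{\eta_i}\bigl((\alpha+1)\cup\{p_M\}\bigr)\cap(\alpha^+)^L\Bigr),$$
and put $f_i(\alpha):=0$ for finite $\alpha$. Then $f_i\in\F_\gamma$. It is defined by bounded quantification from $h^{\eta_i}$, $p_M$ and $J_\gamma$, so $f_i\in M$, and therefore $f_i\in J_\nu$. Finally, $H^M_\alpha$ is the union of the sets $H^{\eta_i}((\alpha+1)\cup\{p_M\})$, which gives $g_M(\alpha)=\sup_if_i(\alpha)$.
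\end{proof}

We come to the main step.

\begin{Lem}\label{key}
There are functions $t_\gamma\in\prod_{\alpha\in S\cap\gamma}\alpha^+$, for $\gamma\in S$, with the following property. For every $z\in\prod_{\alpha\in S}\alpha^+$ and every club $E\subseteq\kappa$ there is $\gamma\in S$ such that $z(\alpha)<t_\gamma(\alpha)$ for cofinally many $\alpha\in S\cap E\cap\gamma$.
\end{Lem}

\begin{proof}
Suppose not. By recursion on $\xi<\omega_1$ we choose ordinals $\nu_\xi(\gamma)$ and functions $t^\xi_\gamma$ for $\gamma\in S$, a function $z_\xi\in\prod_{\alpha\in S}\alpha^+$, and a club $E_\xi$.

For $\gamma\in S$, first choose $\nu_\xi(\gamma)\in(\gamma,\gamma^+)$ above all $\nu_\zeta(\gamma)$ with $\zeta<\xi$, so that:
\begin{itemize}
\item $J_{\nu_\xi(\gamma)}\prec J_{\gamma^+}$ and $C_\gamma\in J_{\nu_\xi(\gamma)}$;
\item for each $\zeta<\xi$, some $f\in\F_\gamma\cap J_{\nu_\xi(\gamma)}$ satisfies $z_\zeta\le f$ on $S\cap\gamma$.
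\end{itemize}
This is possible by Lemma \ref{bound} and since $\gamma^+=(\gamma^+)^L$. Next, list $\F_\gamma\cap J_{\nu_\xi(\gamma)}$ as $\{u_j:j<\gamma\}$ and put $t^\xi_\gamma(\alpha):=\sup_{j<\alpha}u_j(\alpha)<\alpha^+$ for $\alpha\in S\cap\gamma$. Each $u_j$ is then eventually bounded by $t^\xi_\gamma$.

By assumption, $\langle t^\xi_\gamma:\gamma\in S\rangle$ does not satisfy the lemma. So there are $z_\xi$ and $E_\xi$ such that, for every $\gamma\in S$,
$$t^\xi_\gamma(\alpha)\le z_\xi(\alpha)\quad\text{for all sufficiently large }\alpha\in S\cap E_\xi\cap\gamma.\eqno(*)$$
This completes the recursion.

Let $z:=\sup_{\xi<\omega_1}z_\xi$, taken pointwise, and $E:=\bigcap_{\xi<\omega_1}E_\xi$. For $\gamma\in S$ let $\nu(\gamma):=\sup_{\xi<\omega_1}\nu_\xi(\gamma)$. Then $\nu(\gamma)<\gamma^+$ has cofinality $\omega_1$, and $J_{\nu(\gamma)}\prec J_{\gamma^+}$. Let $M_\gamma$ be the $\gamma$-structure with $\nu(M_\gamma)=\nu(\gamma)$.

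\medskip\noindent\textbf{Claim.} For every $\gamma\in S$ there is $\alpha_\gamma<\gamma$ such that $g_{M_\gamma}(\alpha)=z(\alpha)$ for all $\alpha\in S\cap E\cap[\alpha_\gamma,\gamma)$.

\begin{proof}
Each $z_\xi$ is bounded on $S\cap\gamma$ by a member of $\F_\gamma\cap J_{\nu(\gamma)}$. By Lemma \ref{eub}(1), $z_\xi\le g_{M_\gamma}$ on a final segment of $S\cap\gamma$.

Conversely, let $f_i$ for $i<\omega_1$ be as in Lemma \ref{eub}(2). Each $f_i$ belongs to some $J_{\nu_\xi(\gamma)}$. By $(*)$, we have $f_i\le t^\xi_\gamma\le z_\xi\le z$ on a final segment of $S\cap E\cap\gamma$.

These are $\omega_1$ inequalities in all, and $\cf(\gamma)=\omega_2$. So they all hold beyond a single $\alpha_\gamma<\gamma$. Taking suprema gives $z\le g_{M_\gamma}\le z$ there.
\end{proof}

Since $C_\gamma\in M_\gamma$, we can write
$$C_\gamma=h_{M_\gamma}\bigl(n_\gamma,a_\gamma\cc\langle p_{M_\gamma}\rangle\bigr)$$
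with $n_\gamma<\omega$ and $a_\gamma\in\gamma^{<\omega}$. Increasing $\alpha_\gamma$, we may assume that all entries of $a_\gamma$ are below it. By Fodor's lemma, the triple $(\alpha_\gamma,n_\gamma,a_\gamma)$ has a constant value $(\alpha_*,n,a)$ on a stationary subset of $S\cap\acc(S\cap E)$. Fix two elements $\gamma<\gamma'$ of this subset.

Let $\alpha\in S\cap E\cap[\alpha_*,\gamma)$. By the Claim,
$$g_{M_\gamma}(\alpha)=z(\alpha)=g_{M_{\gamma'}}(\alpha).$$
By Lemma \ref{rigid}, the hulls $H^{M_\gamma}_\alpha$ and $H^{M_{\gamma'}}_\alpha$ collapse to the same pair $(\bar M,\bar p)$. The two inverse collapses fix all ordinals below $\alpha$, and they send $\bar C:=h_{\bar M}(n,a\cc\langle\bar p\rangle)$ to $C_\gamma$ and to $C_{\gamma'}$, respectively. Therefore
$$C_\gamma\cap\alpha=\bar C\cap\alpha=C_{\gamma'}\cap\alpha.$$
Such $\alpha$ are cofinal in $\gamma$, so $C_\gamma=C_{\gamma'}\cap\gamma$ is a proper initial segment of $C_{\gamma'}$. But both sets have order type $\varepsilon$. This is a contradiction.
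\end{proof}

\begin{Thm}[Main Theorem 3]\label{MT3}
Assume that $0^\sharp$ does not exist, and let $\kappa$ be inaccessible but not Mahlo. Then:
\begin{enumerate}
\item every ${<}\kappa$-distributive forcing adding an unbounded $\kappa$-real adds a Cohen $\kappa$-real;
\item $\add(\Mk)=\non(\Mk)=\bk$ and $\cov(\Mk)=\cof(\Mk)=\dk$.
\end{enumerate}
\end{Thm}

\begin{proof}
For $\gamma\in S$ we have $2^\gamma=\gamma^+$, so we can list the binary sequences of length $\gamma$ as $\{x^\gamma_\nu:\nu<\gamma^+\}$. Let $\langle t_\delta:\delta\in S\rangle$ be as in Lemma \ref{key}, and for $\gamma<\delta$ in $S$ put
$$\A^\delta_\gamma:=\{x^\gamma_\nu:\nu<t_\delta(\gamma)\}.$$
This set has size at most $\gamma$. Given $x\in2^\kappa$ and a club $E$, define $z$ by $x\till\gamma=x^\gamma_{z(\gamma)}$. Lemma \ref{key} provides $\delta\in S$ with $x\till\gamma\in\A^\delta_\gamma$ for cofinally many $\gamma\in S\cap E\cap\delta$. Thus $S$ is a nonreflecting guessing set. Now apply Lemmas \ref{build} and \ref{use}, and Fact \ref{known}(1).
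\end{proof}

\begin{Cor}\label{strength}
Let $\kappa$ be inaccessible, and suppose that one of the following holds:
\begin{enumerate}
\item $\cov(\Mk)<\dk$, as is the case if $\cov(\Mk)<\bk$;
\item $\bk<\non(\Mk)$;
\item some ${<}\kappa$-distributive forcing adds an unbounded $\kappa$-real and no Cohen $\kappa$-real.
\end{enumerate}
Then $\kappa$ is Mahlo or $0^\sharp$ exists. In either case, $\kappa$ is Mahlo in $L$.
\end{Cor}

\begin{proof}
The first assertion is Theorem \ref{MT3}. A Mahlo cardinal is Mahlo in $L$, and if $0^\sharp$ exists then so is every uncountable cardinal.
\end{proof}

In particular, no set forcing over $L$ gives $\cov(\Mk)<\dk$ at the first inaccessible of the extension. Together with Theorem \ref{MT1}, the corollary also shows that under GCH a counterexample to Question \ref{main}, at any $\kappa$, requires $\kappa$ to be Mahlo in $L$.

\bigskip
The argument stops at Mahlo cardinals because of Lemma \ref{bound}, where covering is applied at the limit points of $S$ and needs them to be singular. For Mahlo $\kappa$, we still know from Corollary \ref{diamond} and Lemma \ref{souslin} that a horizontal separation excludes $\kappa$-Souslin trees, and excludes $\diamondsuit(S)$ for every nonreflecting stationary $S$. Weakly compact cardinals have both properties, which suggests the following.

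\begin{Question}
Suppose that $\kappa$ is inaccessible and $\cov(\Mk)<\dk$. Must $\kappa$ be weakly compact in $L$?
\end{Question}

\end{document}
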